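\documentclass[nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\renewcommand{\vec}[1]{\boldsymbol{\mathrm{#1}}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Excluding a Modified Gravity (MOG) Fit to the Images of the Einstein Ring in Abell 3827}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modified gravity theory MOG matches the radial lensing mass profile of Abell 3827 with an enhancement parameter $\alpha\simeq4$. We show that, with the published baryon distribution, it cannot match the image positions. We derive an inequality between the deflections along the short and long chords of the Einstein ring that holds for any mass and any decreasing profile of the intracluster light and gas. The MOG field equations make $\alpha$ constant across the cluster core. The shape of the ring then requires $\alpha<1.2$, while its size requires $\alpha>2.3$. If the galaxies are instead assigned a running $\alpha$, the same inequality gives $\alpha(18.3~{\rm kpc})<2.8$ for all parameters of the running law. The bounds allow for the flattening of the galaxies and for a displacement of every image by $0.15''$.
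\end{abstract}
\maketitle

\section{Introduction}

Dark matter particles have so far escaped detection, and theories that change gravity instead deserve sharp tests. In Scalar--Tensor--Vector Gravity, or MOG~\cite{Moffat2006}, light is bent with the enhanced coupling $G=G_N(1+\alpha)$. The Einstein ring in the cluster Abell 3827 ($z=0.099$) tests this in two dimensions. It consists of resolved images of a spiral galaxy at $z=1.24$. They surround four bright elliptical galaxies, G1--G4, which are embedded in intracluster light (ICL) and X-ray gas.

Williams and Saha~\cite{Williams2011} noted that mass-follows-light models of this lens have difficulty with the images. Chen et al.~\cite{Chen2020} found numerically that scaling up the starlight does not reproduce the ring, and that neither do parametric profiles with the shapes of the visible components. Moffat and Toth~\cite{MT} replied that MOG reproduces the radial mass profile. They used a running $\alpha$ that reaches about $4$ at $10''$ (18.3~kpc), where the enclosed baryon mass is $M_b=1.0\times10^{12}M_\odot$. They suggested that a good two-dimensional fit would follow, and left it open. We know of no later analysis of this question.

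The present work answers it in the negative. A failed numerical fit leaves open the profiles that were not tried. We obtain instead an upper bound on the lensing mass of the galaxies that is independent of the masses and radial profiles of the ICL and gas. For constant $\alpha$ this proves, with the gas included, what the scaled-starlight model of Ref.~\cite{Chen2020} indicated. It also limits the running law of Ref.~\cite{MT} for all values of its parameters. Profile-independent constraints from four image positions were found by Witt and Mao~\cite{Witt1996,WittMao1997} for a single elliptical potential with shear. Ours applies to a sum of elliptical mass distributions with different centers. All the numbers below follow by hand from published measurements.

\section{The MOG Field Equations and the Lensing Mass}

The fields are the metric, a scalar $\chi=1/G$ and a vector $\phi_\mu$ of mass $\mu$~\cite{Moffat2006,MT}. With signature $(-,+,+,+)$ and $c=1$, the metric and scalar obey equations of the Brans--Dicke form~\cite{BD}:
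\begin{align}
G_{\mu\nu}={}&\frac{8\pi}{\chi}T_{\mu\nu}+\frac1\chi\left(\nabla_\mu\nabla_\nu\chi-g_{\mu\nu}\Box\chi\right)\nonumber\\
&+\frac{\omega}{\chi^2}\Bigl(\nabla_\mu\chi\nabla_\nu\chi-\frac12g_{\mu\nu}\nabla^\lambda\chi\nabla_\lambda\chi\Bigr),\\
\Box\chi={}&\frac{8\pi T}{2\omega+3}.\label{scalar}
\end{align}
Ref.~\cite{MT} takes $\omega=1$, and any $\omega\ge0$ will do here. The vector field is sourced by the baryons. It enters $T_{\mu\nu}$ quadratically, so its contribution is of second order in a weak field. Photons carry no vector charge and follow null geodesics.

Equation~(\ref{scalar}) is linear in $\chi$. For a static, nearly flat metric it gives, without assuming that $\chi$ varies little,
\be
G_N(\chi-\chi_\infty)=\frac{2U}{2\omega+3},\quad
U=G_N\!\int\!\frac{\rho_b\,d^3x'}{|\vec x-\vec x'|}.
\ee
The central potential of each galaxy is at most about $2\times10^{-5}$, and that of $10^{14}M_\odot$ of cluster gas is about $10^{-5}$. Thus $U\lesssim10^{-4}$, and $G_N\chi=1/(1+\alpha)$ varies by less than $10^{-4}$ across the cluster. In the radial fit of Ref.~\cite{MT} it falls from $1$ to $0.2$ within 18.3~kpc. That profile is therefore not a solution of the field equations.

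With $\delta\chi=\chi-\chi_\infty$, the two metric potentials of the linearized equations are
\be
\Phi=-(1+\alpha)U-\frac{\delta\chi}{2\chi},\quad
\Psi=-(1+\alpha)U+\frac{\delta\chi}{2\chi}.
\ee
The scalar cancels from the sum that bends light, as is well known in scalar--tensor gravity~\cite{BS}. For every $\mu$, the convergence is
\be
\label{kappa}
\kappa=(1+\alpha)\,\Sigma_b/\Sigma_{\rm cr},
\ee
where $\alpha$ is one constant, $\Sigma_b$ is the baryon surface density and $\Sigma_{\rm cr}$ is the critical density. We measure angles in arcseconds. For the distances of Ref.~\cite{MT}, a disk of unit radius with $\kappa=1$ has the mass $M_0=5.19\times10^{10}M_\odot$.

\section{The Two Chords of an Einstein Ring}

The lens equation is $\vec\beta=\vec\theta-\vec u(\vec\theta)$, with the deflection
\be
\vec u(\vec\theta)=\frac1\pi\int d^2\theta'\,\kappa(\vec\theta')\frac{\vec\theta-\vec\theta'}{|\vec\theta-\vec\theta'|^2}.
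\ee
Let $\vec\theta_k=(X_k,Y_k)$, $k=1,\dots,4$, be images of one source. The short chord joins images 2 and 4, and the long chord joins images 1 and 3. With $\Delta_S=X_2-X_4>0$ and $\Delta_L=Y_1-Y_3>0$, we define two linear functionals of $\kappa$:
\begin{align}
S[\kappa]&=\bigl[u_X(\vec\theta_2)-u_X(\vec\theta_4)\bigr]/\Delta_S,\nonumber\\
L[\kappa]&=\bigl[u_Y(\vec\theta_1)-u_Y(\vec\theta_3)\bigr]/\Delta_L.
\end{align}
Since the images share the same $\vec\beta$,
\be
\label{identity}
S[\kappa]=L[\kappa]=1.
\ee

We split $\kappa=\kappa_{\rm gal}+\kappa_d$ into galaxies and diffuse matter. If $S[\kappa_d]\ge pL[\kappa_d]$ for a number $p$, then (\ref{identity}) gives
\be
\label{main}
S[\kappa_{\rm gal}]-pL[\kappa_{\rm gal}]\le1-p.
\ee
The amount of diffuse matter has dropped out. We need two estimates to use this inequality, one to find $p$ and one to evaluate the left-hand side.

We call a component {\em elliptical} if its level sets $\{\kappa>t\}$ are filled concentric ellipses. This allows any radial profile that does not rise outward. Such a component is the integral over $t$ of ellipses with $\kappa=1$, so it suffices to prove linear inequalities for one uniform ellipse. Its deflection is classical~\cite{BK,Schramm}. For semi-axes $a\ge b$, in coordinates along these axes,
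\be
\label{ellipse}
\vec u=(AX,BY),\quad a'A=b'B=\frac{2ab}{a'+b'}.
\ee
Here $a',b'$ are the semi-axes of the confocal ellipse through an exterior point, and $a'=a$, $b'=b$ in the interior. We write $R^2=ab$. For a component centered on $\vec c=(X_c,Y_c)$, we set $r_k=|\vec\theta_k-\vec c|$ and
\begin{align}
\ell_2&=X_2-X_c,&\ell_4&=X_c-X_4,\nonumber\\
\ell_1&=Y_1-Y_c,&\ell_3&=Y_c-Y_3.
\end{align}
Then $\ell_2+\ell_4=\Delta_S$ and $\ell_1+\ell_3=\Delta_L$.

For the first estimate, let the major axis lie along $X$, with $b/a\ge q$. Suppose that all $\ell_k>0$ and that
\be
\label{center}
q\,\ell_k^2+(Y_k-Y_c)^2/q\le\ell_1\ell_3,\qquad k=2,4.
\ee
We claim that, whatever the size of the ellipse,
\be
\label{first}
S\ge qL,\qquad L\le\min\Bigl(\frac{2}{1+q},\frac{R^2}{\ell_1\ell_3}\Bigr).
\ee
By (\ref{ellipse}), $S$ is the mean of $A$ at images 2 and 4 with weights $\ell_k/\Delta_S$. Likewise $L$ is the mean of $B$ at images 1 and 3 with weights $\ell_k/\Delta_L$. Put $B_0=2a/(a+b)\le2/(1+q)$. Everywhere $B\le B_0$, and $B\le R^2/b'^2\le R^2/Y^2$, with $X,Y$ measured from $\vec c$. Hence
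\be
L\le\frac{R^2}{\Delta_L}\Bigl(\frac1{\ell_1}+\frac1{\ell_3}\Bigr)=\frac{R^2}{\ell_1\ell_3},\qquad L\le B_0.
\ee
At an interior image $A=(b/a)B_0\ge qB_0$. At an exterior image $b'/a'\ge b/a\ge q$, so $a'^2\le X^2+Y^2/q^2$. Condition (\ref{center}) then gives $A\ge R^2/a'^2\ge qR^2/(\ell_1\ell_3)$. Thus $S\ge q\min[B_0,R^2/(\ell_1\ell_3)]\ge qL$, which proves (\ref{first}). The difference of the two sides of (\ref{center}) is a convex function of $\vec c$, so the allowed centers form a convex set.

The second estimate holds for any orientation. Let $\vec u_0$ be the deflection of the concentric uniform disk of the same area, and let $\epsilon=(a-b)/(a+b)$. We claim that everywhere in the plane
\be
\label{second}
|\vec u-\vec u_0|\le\epsilon|\vec u_0|.
\ee
Choose units with $a+b=2$, so that $R^2=1-\epsilon^2$, and use a complex coordinate $z$ aligned with the ellipse. By (\ref{ellipse}), $\bar u=\bar z-\epsilon z$ inside the ellipse. Outside it $\bar u=R^2/\zeta$, where $z=\zeta+\epsilon/\zeta$ and $|\zeta|\ge1$. For the disk, $\bar u_0=\bar z$ inside and $\bar u_0=R^2/z$ outside. There are four cases.

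Inside both figures, $|u-u_0|=\epsilon|u_0|$. Outside both, $|u-u_0|=\epsilon|u_0|/|\zeta|^2$. Inside the ellipse only, expansion gives
\begin{multline}
|z|^2\bigl(|u-u_0|^2-\epsilon^2|u_0|^2\bigr)\\
=\bigl(|z|^2-R^2\bigr)\bigl(|z-\epsilon\bar z|^2-R^4\bigr)\le0,
\end{multline}
because the ellipse is the set $|z-\epsilon\bar z|\le R^2$. Inside the disk only, with $\zeta=\sqrt\tau e^{i\varphi}$,
\begin{multline}
\tau\bigl(|u-u_0|^2-\epsilon^2|u_0|^2\bigr)\\
=R^2(\tau-1)(\tau-1+2\epsilon\cos2\varphi)\le0,
\end{multline}
because the last factor equals $|z|^2-R^2-\epsilon^2(1+1/\tau)\le0$. This proves (\ref{second}).

We can include errors of position. At distance $r$ from the center, the Jacobian of $\vec u_0$ has norm $\min(1,R^2/r^2)$. Integrating along a segment shows that a displacement $\delta<r$ changes $\vec u_0$ by at most $\min(1,R^2/r^2)\,\delta r/(r-\delta)$. We combine this with (\ref{second}) and sum over level sets whose flattening is at most $\epsilon$. At any point $\vec\theta$ within $\delta$ of $\vec\theta_k$,
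\be
\label{sum}
\bigl|\vec u(\vec\theta)-\bar\kappa_k(\vec\theta_k-\vec c)\bigr|\le(\epsilon r_k+\eta)\,\bar\kappa_k.
\ee
Here $\bar\kappa_k$ is the mean convergence inside the isophote of area $\pi r_k^2$, and $\eta$ is any number not less than $(1+\epsilon)\delta r_k/(r_k-\delta)$.

\section{MOG Lensing and the Images in Abell 3827}

We place the origin at the nucleus of G1, at right ascension $330.47518^\circ$ and declination $-59.945985^\circ$. The $X$ axis points northwest along the major axis of the ICL, whose position angle is $149.39^\circ$~\cite{Chen2020}. For offsets $x$ to the west and $y$ to the north, $X=0.5092x+0.8607y$ and $Y=0.5092y-0.8607x$. We use four images of the bulge of the source, knots 1.1--1.4 of Ref.~\cite{Chen2020}:
\begin{align}
\vec\theta_1&=(7.79,3.80),&\vec\theta_2&=(12.16,-7.36),\nonumber\\
\vec\theta_3&=(5.88,-14.73),&\vec\theta_4&=(0.19,-2.29).
\end{align}
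They give $\Delta_S=11.97$ and $\Delta_L=18.53$. The positions in Ref.~\cite{Massey2018}, which uses ALMA spectroscopy to identify the bulge, agree with these to within the quoted uncertainty $\delta=0.15$. By a {\em fit} we mean a lens with four images of one source, each within $\delta$ of its measured position. The functionals $S$ and $L$ are evaluated at the images of that lens.

Our description of the baryons has three parts.
\begin{enumerate}
\item The galaxies have the Hernquist profiles of Ref.~\cite{Taylor2017} and the flattenings of Ref.~\cite{Chen2020}, with arbitrary orientations (Table~\ref{tab:gal}).
\item The ICL is elliptical, with its major axis along $X$ and axis ratio at least the measured $q=0.71$~\cite{Chen2020}. Its center may lie anywhere in the triangle G2--G3--G4. This triangle contains the centroid of the four galaxies and the center of the lens models of Ref.~\cite{Chen2020}.
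\item The gas is elliptical with $\epsilon\le0.025$, which covers the measured $1-b/a<0.048$. It may have any orientation. Ref.~\cite{Chen2020} quotes two positions for its center, $(4.86,-7.03)$ and $(0.91,-4.35)$, and we allow either.
\end{enumerate}
No radial profile is specified for the ICL or the gas.

\begin{table}[t]
\caption{The galaxies. Positions, stellar masses $M_g$ (in $10^{11}M_\odot$) and scale radii $r_s$ are those of N1--N4 in Ref.~\cite{Taylor2017}. The values of $\epsilon$ follow from the ellipticities in Ref.~\cite{Chen2020}. The last two columns are the bounds (\ref{Sg}), rounded outward.\label{tab:gal}}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 &$(X_c,Y_c)$&$M_g$&$r_s$&$\epsilon$&$S_g$&$L_g$\\ \hline
G1&$(0,0)$&1.00&0.53&0.026&$-0.001$&0.012\\
G2&$(4.34,-3.39)$&2.46&0.79&0.124&0.083&0.053\\
G3&$(8.36,-6.39)$&2.77&0.33&0.021&0.126&0.061\\
G4&$(3.78,-8.59)$&2.08&1.37&0.031&0.043&0.040
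\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[t]
\caption{Geometry and unenhanced mean convergence of each galaxy at the four measured images.\label{tab:geo}}
\begin{ruledtabular}
\begin{tabular}{llcccc}
 & &$k=2$&$k=4$&$k=1$&$k=3$\\ \hline
G1&$\ell_k$&12.16&$-0.19$&3.80&14.73\\
 &$r_k$&14.21&2.30&8.67&15.86\\
 &$\bar\kappa_k$&0.00900&0.263&0.0234&0.00727\\ \hline
G2&$\ell_k$&7.82&4.15&7.19&11.34\\
 &$r_k$&8.77&4.29&7.97&11.44\\
 &$\bar\kappa_k$&0.0538&0.197&0.0642&0.0326\\ \hline
G3&$\ell_k$&3.80&8.17&10.19&8.34\\
 &$r_k$&3.92&9.14&10.21&8.70\\
 &$\bar\kappa_k$&0.306&0.0604&0.0487&0.0665\\ \hline
G4&$\ell_k$&8.38&3.59&12.39&6.14\\
 &$r_k$&8.47&7.25&13.02&6.49\\
 &$\bar\kappa_k$&0.0441&0.0581&0.0202&0.0704
\end{tabular}
\end{ruledtabular}
\end{table}

We first check the ICL. All $\ell_k$ are positive on the triangle, and by convexity we need to test (\ref{center}) only at its vertices. We shift each image coordinate by $\delta$ in the unfavorable direction. At G2, G3 and G4 the larger left-hand side is then $69.0$, $74.6$ and $68.5$. The right-hand side is $78.8$, $82.2$ and $73.3$. Thus (\ref{first}) holds on the whole triangle, with $\ell_1\ell_3>73$.

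For the gas, the measured distances $(r_1,r_2,r_3,r_4)$ from the two centers are $(11.22,7.31,7.77,6.65)$ and $(10.67,11.65,11.51,2.18)$. We apply (\ref{second}) at the images of the fit, where $\ell_k>\epsilon r_k$ for all $k$. With $r_+=\max(r_2,r_4)$ and $r_-=\min(r_1,r_3)$, each level set obeys
\begin{align}
S&\ge\Bigl(1-\epsilon\frac{r_2+r_4}{\Delta_S}\Bigr)\min\Bigl(1,\frac{R^2}{r_+^2}\Bigr),\nonumber\\
L&\le\Bigl(1+\epsilon\frac{r_1+r_3}{\Delta_L}\Bigr)\min\Bigl(1,\frac{R^2}{r_-^2}\Bigr).
\end{align}
The first prefactor is at least $0.969$ and the second is at most $1.031$. Moreover $r_-/r_+\ge10.52/11.80$. Hence $S\ge0.74L$. Since $r_k\ge\ell_k$, we also have $L\le(1+\epsilon)R^2/(\ell_1\ell_3)$, and here $\ell_1\ell_3>80$.

Every level set of the ICL or gas therefore has $S\ge0.71L$ and $L\le\min(R^2,100)/73$. Summing over level sets gives
\be
\label{diffuse}
S[\kappa_d]\ge0.71\,L[\kappa_d],\qquad
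L\Bigl[\frac{\Sigma_d}{\Sigma_{\rm cr}}\Bigr]\le\frac{M_d}{73M_0}.
\ee
Here $\Sigma_d$ is the diffuse baryon surface density. The mass $M_d$ is the sum of the ICL and gas masses, each taken inside its own isophote of area $\pi(10'')^2$.

For the galaxies, the projected Hernquist profile~\cite{Hernquist} gives
\be
\bar\kappa_k=\frac{M_g}{M_0r_k^2}\,\frac{s^2}{s^2-1}\Bigl[1-\frac{\arccos(1/s)}{\sqrt{s^2-1}}\Bigr],
\ee
with $s=r_k/r_s$. The values are in Table~\ref{tab:geo}. Equation~(\ref{sum}) holds with $\eta=0.18$ for all sixteen entries. The baryons of galaxy $g$ thus have $S\ge S_g$ and $L\le L_g$, where
\begin{align}
\label{Sg}
S_g&=\frac1{11.97+2\delta}\sum_{k=2,4}(\ell_k-\epsilon r_k-\eta)\,\bar\kappa_k,\nonumber\\
L_g&=\frac1{18.53-2\delta}\sum_{k=1,3}(\ell_k+\epsilon r_k+\eta)\,\bar\kappa_k.
\end{align}
For G1 the first sum is negative, and we divide it by $11.97-2\delta$ instead. From Table~\ref{tab:gal}, $\sum S_g=0.251$ and $\sum L_g=0.166$. The galaxies act more strongly along the short chord because G2 and G3 lie close to its ends.

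We now insert the MOG convergence (\ref{kappa}). Equations (\ref{main}) and (\ref{diffuse}) give $(1+\alpha)(0.251-0.71\times0.166)\le0.29$, that is,
\be
\label{upper}
0.133\,(1+\alpha)\le0.29,\qquad\alpha<1.2.
\ee
This bound holds for any amount of ICL and gas.

The size of the ring gives a bound in the other direction. The $10''$ aperture contains $M_b=1.0\times10^{12}M_\odot$ of baryons~\cite{Chen2020,MT}. For either choice of its center, circles about the nuclei that fit inside it hold more than $6\times10^{11}M_\odot$ of the galaxies' stars. This leaves less than $4\times10^{11}M_\odot$ for diffuse matter. We adopt $M_d\le5\times10^{11}M_\odot$ to allow for the difference between the aperture and the isophotes. Then $L[\kappa]=1$ requires
\be
\label{lower}
1\le(0.166+0.132)(1+\alpha),\qquad\alpha>2.3.
\ee
The bounds (\ref{upper}) and (\ref{lower}) are incompatible. {\em With these baryons, MOG has no fit to the four images for any $\alpha$ or $\mu$.}

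At the value $\alpha=4$ the discrepancy is large. Suppose that the four measured images are traced back into a source-plane circle of radius $\sigma$. Then $|S-1|\le2\sigma/\Delta_S$ and $|L-1|\le2\sigma/\Delta_L$, which adds $0.244\sigma$ to the right-hand side of (\ref{upper}). This forces $\sigma>1.5''$.

The contradiction survives sizable changes in the inputs.
\begin{itemize}
\item Rescaling all baryon masses by a common factor rescales both bounds on $1+\alpha$ equally.
\item The bounds overlap only if $M_d>1.1\times10^{12}M_\odot$, which exceeds the whole baryon mass in the aperture.
\item The galaxy masses of Ref.~\cite{Chen2020}, $(1.34,2.55,3.23,2.04)\times10^{11}M_\odot$, give $\alpha<1.1$ and $\alpha>2.1$.
\item Doubling all four scale radii gives $\sum S_g=0.219$ and $\sum L_g=0.147$, and hence $\alpha<1.6$ and $\alpha>2.5$.
\item The faint fifth galaxy, taken as a point mass, changes these sums by less than $0.002$.
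\end{itemize}
An external shear $\gamma$ changes $S$ by at most $1.11\gamma$ and $L$ by at most $1.01\gamma$. A fit would need $\gamma>0.2$ at $\alpha=4$, and $\gamma>0.06$ at any $\alpha$. For comparison, the dark matter model of Ref.~\cite{Massey2018} has $\gamma\simeq0.015$.

We can also test the running law as a phenomenological rule, setting aside Eq.~(\ref{scalar}). In Ref.~\cite{MT} an enclosed baryon mass $M$ has the lensing mass
\be
F(M)=M[1+\alpha(M)],\quad\alpha(M)=\frac{\alpha_\infty M}{(\sqrt M+E)^2}.
\ee
Each added baryon is enhanced by $F'=1+\alpha_\infty v^2(2-v)$, where $v=\sqrt M/(\sqrt M+E)$. This factor increases with $M$ and is at most $1+2\alpha(M)$. Any collection of baryons of mass $m$ therefore has a lensing mass of at least $F(m)$, wherever the center is placed.

A radial law does not define a unique two-dimensional lens. We extend it by giving each galaxy its own factor $w_g$, subject to two conditions taken from the law. First, any set of galaxies of mass $m$ has a lensing mass of at least $F(m)$. Second, G1, whose nucleus lies inside the aperture, has $w_1\le F'(M_b)$. The ICL and gas may be enhanced by any amount that is constant on their isophotes, provided for now that their lensing densities do not rise outward.

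Equation~(\ref{main}) becomes $\sum w_gW_g\le0.29$, with $W_g=S_g-0.71L_g$. In the mass units of Table~\ref{tab:gal}, the ratios $W_g/M_g$ for G3, G2 and G4 are $0.02985$, $0.01844$ and $0.00702$. Their cumulative masses in this order are $2.77$, $5.23$ and $7.31$. Summation by parts gives
\begin{align}
\sum w_gW_g\ge{}&0.0114\,[F(2.77)+F(5.23)]\nonumber\\
&+0.0070\,F(7.31)-0.0096\,F'(M_b).
\end{align}
Put $\alpha_b=\alpha(M_b)$. Because $\alpha(M)/M$ decreases, $F(m)\ge m(1+\alpha_bm/M_b)$ for $m\le M_b=10$. Using also $F'(M_b)\le1+2\alpha_b$, we obtain for {\em all} $\alpha_\infty,E\ge0$:
\be
\label{running}
0.132+0.058\,\alpha_b\le0.29,\qquad\alpha_b<2.8.
\ee
The three parameter sets of Ref.~\cite{MT} have $\alpha_b=3.90$, $3.81$ and $3.93$. They violate (\ref{running}), as does every other set that gives their lensing mass at $10''$.

A running $\alpha$ could make the diffuse lensing density rise outward. For the best fit of Ref.~\cite{MT} we can allow this too, if the gas is taken to be circular and the ICL isophotes are similar. A thin shell between similar ellipses gives no deflection inside, and outside its deflection is along the outward normal of the confocal ellipse~\cite{Schramm}. Thus $u_X$ has the sign of $X-X_c$, and $S[\kappa_d]\ge0$ for every nonnegative profile. Equation~(\ref{main}) with $p=0$ requires $\sum w_gS_g\le1$. Summation by parts now gives
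\begin{align}
\sum w_gS_g\ge{}&0.0117\,F(2.77)+0.0130\,F(5.23)\nonumber\\
&+0.0206\,F(7.31)-0.001\,F'(M_b).
\end{align}
For $\alpha_\infty=11$ and $E=6.8\times10^5M_\odot^{1/2}$, the three values of $F$ are $8.57$, $20.51$ and $32.26$, and $F'(M_b)=6.48$. The right-hand side exceeds $1.02$. This margin is narrow, but it shows that the galaxies alone overdeflect the short chord before any ICL or gas is added.

\section{Conclusions}

The agreement of MOG with the radial lensing mass of Abell 3827 does not extend to the image positions. The field equations make the convergence a constant multiple of the baryon surface density. The shape of the ring then limits the multiple to $1+\alpha<2.2$, while its size demands $1+\alpha>3.3$. The running law used for the radial fit does not solve the field equations. When it is applied galaxy by galaxy, it is limited to $\alpha(18.3~{\rm kpc})<2.8$, below the value $\alpha\simeq4$ of that fit.

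These results assume the three-part description of the baryons given above and a single lens plane; structure along the line of sight has been discussed for this cluster in Ref.~\cite{Lin2023}. They are worst-case bounds for image errors of $0.15''$, and we attach no confidence level to them. They do not cover a direct coupling of light to the vector field~\cite{RahvarMoffat2019}, or an $\alpha$ prescribed to vary across the isophotes of a component.

The inequalities (\ref{main}), (\ref{first}) and (\ref{second}) do not depend on MOG. They apply to any theory in which the lensing mass keeps the shapes of the visible components and decreases outward in each. In Abell 3827 such a theory can enhance the four galaxies by a common factor of at most $2.2$, however much it enhances the ICL and gas. A dark halo is not tied to the flattening of the ICL, and is not subject to this limit.

\end{document}
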